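# A short proof of the covering theorem for holed cone structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshida introduced holed hyperbolic cone structures on 3-manifolds. His main theorem states that, for positive cone angles and irreducible holonomy, the holonomy map is a regular covering of every path component that it meets. We give an elementary proof that uses neither Smale–Hirsch theory nor regular homotopy classes. It identifies the deformation space with an explicit space of $\mathrm{SL}_2(\mathbb C)$-characters. It also shows that the statement needs a correction, since the map can branch at representations that preserve a geodesic. We prove the covering property for exactly those components where it holds, and describe the map over all the others.

## 1. Introduction

### 1.1 Setting

Let $X$ be a closed connected oriented 3-manifold and $\Sigma=\Sigma_1\cup\dots\cup\Sigma_n$ a link in $X$. Put $M=X\setminus\Sigma$, $\Gamma=\pi_1M$ and $G=\mathrm{PSL}_2(\mathbb C)$. We work in the smooth category.

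Fix disjoint closed tubular neighbourhoods $N_j$ of the $\Sigma_j$, with positively oriented polar coordinates $(r,s,t)$, where $s,t\in\mathbb R/\mathbb Z$. The $s$- and $t$-circles give the meridian $\mu_j$ and the longitude $\lambda_j$.

Write $\mathbb H^3=\{(w,h)\in\mathbb C\times\mathbb R_{>0}\}$ and $\delta(z)=\operatorname{diag}(e^{z/2},e^{-z/2})$. For $\theta>0$ and $\operatorname{Re}L>0$, the *standard tube* with cone angle $\theta$ and complex length $L$ is the metric with developing map
$$E_{\theta,L}(r,s,t)=\delta(i\theta s+Lt)\cdot(\tanh r,\ 1/\cosh r).$$

Let $B\subset M$ be a finite union of disjoint closed balls, called *holes*. A *holed cone metric* with positive angles is a hyperbolic metric on $M\setminus\operatorname{int}B$ that near each $\Sigma_j$ is a standard tube in some tubular coordinates. We take these coordinates to have meridian $\mu_j$ and longitude $\lambda_j$. The parameters $\theta_j$ and $L_j$ are then determined by the metric, since $i\theta_j$ and $L_j$ are the periods of the pullback of $dw/w$. In particular $L_j$ is defined in $\mathbb C$, not just modulo $2\pi i$.

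*Equivalence* of holed cone metrics is generated by isotopies of $(X,\Sigma)$ and by restriction to the complement of a larger set of holes. Metrics with given holes carry the topology of $C^\infty$ convergence on compact subsets of $M\setminus\operatorname{int}B$. Let $\mathcal H$ be the quotient space of those with irreducible holonomy.

Let $\mathcal S$ be the space of pairs $(\rho,\theta)$, with $\rho\colon\Gamma\to G$ irreducible and $\theta\in\mathbb R_{>0}^n$, such that each pair $(\rho(\mu_j),\rho(\lambda_j))$ is conjugate in $G$ to $(\delta(i\theta_j),\delta(L_j))$ for some $L_j$ with $\operatorname{Re}L_j>0$. Put $\mathcal X=\mathcal S/G$, where $G$ acts by conjugation. Holonomy and cone angles define
$$\operatorname{hol}\colon\mathcal H\to\mathcal X .$$

This is the map $\widehat{\operatorname{hol}}\colon\mathcal{HC}^{\rm irr}_+(X,\Sigma)\to\widehat{\mathcal X}^{\rm cone}_+(X,\Sigma)$ of [Y]. There the two spaces are topologised as subspaces of larger quotients, which gives the same topologies. Indeed, having irreducible holonomy and loxodromic longitudes is an open condition on metrics, and the irreducible part of the character variety has the orbit space topology [FL, Theorem 2.1].

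### 1.2 Previous work

The main theorem of [Y], Theorem 3.14, states that $\operatorname{hol}$ is a regular covering of each path component of $\mathcal X$ that meets its image. Yoshida's proof is the only one I know. It constructs a twist invariant and lifts paths, in nine lemmas. These rest on the Smale–Hirsch theorem and its fibration lemma, sphere eversion, the moves relating two handle decompositions, and the local conic structure of semialgebraic sets.

Closedness of $X$ is implicit in that proof, which builds $X$ from finitely many handles. Example 7 shows that the statement fails for open $X$.

### 1.3 Results

Fix a positive framing $e$ of $TX$. Comparing $e$ with $(\partial_r,\partial_s,\partial_t)$ gives a homomorphism
$$\pi_1(N_j\setminus\Sigma_j)\to\pi_1\mathrm{GL}_3^+(\mathbb R)=\mathbb Z/2 .$$
It is nonzero on the meridian, because $e$ extends across $\Sigma_j$. Replacing $\lambda_j$ by $\lambda_j\mu_j$ if necessary, we choose the coordinates so that it is zero on the longitude. This changes neither $\mathcal H$ nor $\mathcal X$.

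Let $\mathcal R$ be the space of triples $(\sigma,\theta,L)$, with $\sigma\colon\Gamma\to\mathrm{SL}_2(\mathbb C)$ irreducible, $\theta_j>0$ and $\operatorname{Re}L_j>0$, such that for some $C_j\in\mathrm{SL}_2(\mathbb C)$
$$\sigma(\mu_j)=-C_j\,\delta(i\theta_j)\,C_j^{-1},\qquad \sigma(\lambda_j)=C_j\,\delta(L_j)\,C_j^{-1}\qquad(1\le j\le n).\tag{1}$$
Since $\delta(L_j)$ has distinct eigenvalues, $C_j$ is unique up to right multiplication by some $\delta(c)$, and can locally be chosen continuously. Put $\mathcal Y=\mathcal R/G$.

The framing selects a lift $\sigma$ of the holonomy of each holed cone metric (Section 2).

**Theorem 1.** *The map $\Phi\colon\mathcal H\to\mathcal Y$, $[g]\mapsto[\sigma,\theta,L]$, is a homeomorphism.*

The abelian group
$$A=\{(\varepsilon,k)\in\operatorname{Hom}(\Gamma,\pm1)\times\mathbb Z^n:\ \varepsilon(\mu_j)=1,\ \varepsilon(\lambda_j)=(-1)^{k_j}\text{ for all }j\}$$
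acts on $\mathcal R$ by $(\sigma,\theta,L)\mapsto(\varepsilon\sigma,\theta,L+2\pi ik)$. It therefore acts on $\mathcal Y\cong\mathcal H$. Let $Z(\rho)$ denote the centraliser of $\rho(\Gamma)$ in $G$.

**Theorem 2 (covering theorem).**

1. *The image of $\operatorname{hol}$ is open and closed, so it contains every path component that it meets. The space $\mathcal H$ is Hausdorff, $A$ acts on it properly discontinuously, and $\operatorname{hol}$ induces a homeomorphism from $\mathcal H/A$ onto the image.*
2. *The stabiliser of a point over $[\rho,\theta]$ is finite and isomorphic to $Z(\rho)$. It is trivial unless $\rho$ preserves a geodesic.*
3. *Let $\mathcal C$ be a path component of $\mathcal X$ meeting the image. If $|Z(\rho)|$ is constant on $\mathcal C$, then $\operatorname{hol}$ is a regular covering over $\mathcal C$. Otherwise it is not a covering over $\mathcal C$.*

Thus, away from representations preserving a geodesic, $\operatorname{hol}$ is a regular covering of its image with group $A$. Nothing has to be removed if the $\Sigma_j$ generate $H_1(X;\mathbb Z/2)$, for example for links in $S^3$. In that case $k=0$ forces $\varepsilon=1$, so $A$ acts freely.

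Part 3 proves Yoshida's statement in every case where it is true. **The statement as printed is false in general**: Example 6 shows that the second alternative occurs. Cone angle zero is not part of the covering theorem, and we do not treat it or the Hausdorff statement [Y, Theorem 3.15] in that case.

### 1.4 What is new

Theorem 1, the explicit group $A$ and the correction are new. The main simplification is Lemma 3. Two metrics near a disc never have to be deformed into each other, because one can put them on parallel copies of the disc and declare the region between them a hole. What remains is an extension problem without parameters, which an explicit formula solves.

The other ideas are classical. For lifting holonomy by a spin structure, and for the sign in (1), see Culler [C] and Menal-Ferrer–Porti [MP]. Lemma 4 applies Thurston's figure-eight corrugation [L] one coordinate at a time, as in Gromov's convex integration; see Theillière [T]. Section 4.3 is the Ehresmann–Thurston argument [CEG]. The branching of $\mathrm{SL}_2$-characters over $\mathrm{PSL}_2$-characters is described by Heusener–Porti [HP]. We prove what we need of all these.

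We use the following standard facts.

* Oriented 3-manifolds are parallelisable.
* Smooth triangulations and handle decompositions exist.
* Two tubular coordinate systems with the same oriented meridians and longitudes agree near $\Sigma$ after an isotopy of $(X,\Sigma)$ [H, Chapters 4 and 8].
* Irreducible representations into $\mathrm{SL}_2(\mathbb C)$ with equal traces are conjugate [CS, Proposition 1.5.2].

## 2. The map $\Phi$

Identify $G$ with the bundle of positive orthonormal frames of $\mathbb H^3$. Its universal cover is $\mathrm{SL}_2(\mathbb C)$.

Let $D$ be an orientation-preserving immersion into $\mathbb H^3$ of a region in $M$, or of a covering space of one. Its *frame map* sends $x$ to the Gram–Schmidt orthonormalisation of $dD_x(e)$, an element of $G$. A *spin immersion* is a continuous lift $F$ of a frame map to $\mathrm{SL}_2(\mathbb C)$. It determines $D$, and hence a hyperbolic metric.

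A *$\sigma$-equivariant spin immersion over* $U\subset X$ is one that is defined on the preimage of $U\setminus\Sigma$ in the universal cover $\widetilde M$ and satisfies $F(\gamma x)=\sigma(\gamma)F(x)$. For connected $U\setminus\Sigma$, this is the same as an equivariant spin immersion on the universal cover of $U\setminus\Sigma$, whether or not $\pi_1(U\setminus\Sigma)$ injects into $\Gamma$.

Let $g$ be a holed cone metric. The preimage of $M\setminus\operatorname{int}B$ in $\widetilde M$ is simply connected. So $g$ is induced by a spin immersion $F$, unique up to left multiplication by $\mathrm{SL}_2(\mathbb C)$. Hence $F$ is $\sigma$-equivariant for a lift $\sigma$ of the holonomy. We call $\sigma$ the *spin holonomy*. It is well defined up to conjugacy.

Enlarging the holes does not change $\sigma$. An isotopy lifts to maps $\tilde f_u$ of $\widetilde M$ commuting with $\Gamma$. The spin holonomies of $D\circ\tilde f_u$ form a continuous family of lifts of one representation, so they are constant. Thus $[\sigma,\theta,L]$ depends only on $[g]$.

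It remains to check (1). If we used the coordinate frame in place of $e$, the frame map of $E_{\theta,L}$ would have the form $\delta(i\theta s+Lt)\,a(r)$. By our choice of longitude, passing to $e$ changes the sign of the monodromy of a lift along the meridian only. So a spin immersion $F_{\theta,L}$ for $E_{\theta,L}$ satisfies
$$F_{\theta,L}(r,s+1,t)=-\delta(i\theta)F_{\theta,L}(r,s,t),\qquad F_{\theta,L}(r,s,t+1)=\delta(L)F_{\theta,L}(r,s,t).\tag{2}$$
After an isotopy, $g$ is standard near $\Sigma$ in our fixed coordinates. Then $F=C_jF_{\theta_j,L_j}$ near $\Sigma_j$ for some $C_j$, and (1) follows. So $\Phi$ is well defined.

## 3. Three lemmas

Call a closed set $P\subset X$ a *spine* if it contains a neighbourhood of $\Sigma$ and $X\setminus P$ has finitely many components, each diffeomorphic to $\mathbb R^3$. Every compact subset of $\mathbb R^3$ lies inside a round ball. This has two consequences.

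* A cone metric defined near a spine restricts to a holed cone metric.
* Two holed cone metrics that are defined and equal near a spine have a common restriction, so they are equivalent.

**Lemma 3.** *Let $H\subset M$ be a handlebody. If two holed cone metrics $g,g'$ are defined and equal near $W=X\setminus\operatorname{int}H$, then they are equivalent.*

*Proof.* Let $\Delta$ be a system of discs cutting $H$ into a ball, and let $\Delta'$ be a disjoint parallel copy. Then $W\cup\Delta$ and $W\cup\Delta'$ are spines. So is $W\cup\Delta\cup\Delta'$, because the region between a disc and its copy is one more ball.

By isotopies supported in $\operatorname{int}H$, shrink the holes of $g$ and move them off $\Delta$, and likewise move those of $g'$ off $\Delta'$. Using $g$ near $W\cup\Delta$ and $g'$ near $W\cup\Delta'$ defines a cone metric near the third spine, and hence a holed cone metric. It agrees with each of $g$ and $g'$ near a spine, so it is equivalent to both. ∎

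**Lemma 4.** *Let $Q\subset\mathbb R^2$ be a closed disc and let $f,v_1,v_2\colon Q\to\mathbb R^3$ be smooth. Suppose that $v_1,v_2$ are everywhere independent and equal $\partial_1f,\partial_2f$ near $\partial Q$. Then some immersion $Q\to\mathbb R^3$ equals $f$ near $\partial Q$.*

*Proof.* Choose a smooth $\chi\colon Q\to[0,1]$ that vanishes near $\partial Q$ and equals $1$ wherever $\partial_1f\ne v_1$. Put $\nu=v_1\times v_2$ and, for $R,m>0$,
$$\hat f=f+\frac{R\chi}{m}\Big(\tfrac12\sin(2mx_1)\,v_1-\cos(mx_1)\,\nu\Big).$$
For fixed $R$ we have $\partial_2\hat f=\partial_2f+O(1/m)$ and $\partial_1\hat f=\xi(x,mx_1)+O(1/m)$, where
$$\xi(x,\tau)=\partial_1f+R\chi\,(\cos2\tau\;v_1+\sin\tau\;\nu).$$

We claim that for large $R$ the vector $\xi$ is never a multiple of $v_2$. Note that $\sin\tau=0$ implies $\cos2\tau=1$. Where $\chi=1$, the claim follows by compactness, since $(\cos2\tau,\sin\tau)\neq(0,0)$. Elsewhere $\partial_1f=v_1$. There the coefficients of $v_1$ and $\nu$ in $\xi$ are $1+R\chi\cos2\tau$ and $R\chi\sin\tau$, and they cannot both vanish.

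Fix such an $R$. By compactness, $\xi$ is bounded and $|\xi\times v_2|$ has a positive lower bound. So $\partial_1\hat f$ and $v_2$ are independent for large $m$. In the special case where $v_2=\partial_2f$ everywhere, the same bounds show that $\hat f$ is an immersion for large $m$.

In general, fix a large $m$ and repeat the construction for $(\hat f,\partial_1\hat f,v_2)$ with the two coordinates exchanged. This second step falls under the special case. ∎

**Lemma 5.** *Let $W\subset X$ be a compact 3-dimensional submanifold with $\Sigma\subset\operatorname{int}W$. Every $\sigma$-equivariant spin immersion over a neighbourhood of $W$ agrees near $W$ with one over a neighbourhood of a spine containing $W$.*

*Proof.* Triangulate $X$ smoothly with $W$ as a subcomplex. The union of $W$ and the 2-skeleton is a spine. We extend over the simplices outside $W$ of dimension $d=0,1,2$ in turn, shrinking neighbourhoods as needed. It suffices to treat one lift of each simplex and then use equivariance.

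Take a large closed disc $Q$ in the open simplex, and positive coordinates in which $Q\subset\mathbb R^d\times0\subset\mathbb R^3$. An immersion $D$ and its lift $F$ are given near $\partial Q$, and we must extend them near $Q$. Identify $\mathbb H^3$ with $\mathbb R^3$ as an oriented manifold.

It is enough to extend the 1-jet. That is, we need $f\colon Q\to\mathbb R^3$ and a positive frame $(v_1,v_2,v_3)$ along $Q$ such that

* $v_l=\partial_lf$ for $l\le d$;
* $(f,v_1,v_2,v_3)=(D,\partial_1D,\partial_2D,\partial_3D)$ on $Q$ near $\partial Q$;
* the frame map of this 1-jet has a lift on $Q$ that equals $F$ on $\partial Q$.

Indeed, patch the map $f+\sum_{l>d}x_lv_l$ to $D$ by a cutoff function near $\partial Q$. The result has the given 1-jet along $Q$, so it is an immersion near $Q$. The lift extends to a neighbourhood of $Q$.

For $d=0$, any choice works.

For $d=1$, join the two ends by an immersed arc $f$ and complete $\partial_1f$ to a positive frame matching the data at the ends. Continue $F$ from one end. If it reaches the other end with the wrong sign, insert one full twist in $(v_2,v_3)$. That twist generates $\pi_1\mathrm{GL}_3^+(\mathbb R)$, so it corrects the sign.

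For $d=2$, the frame map on $\partial Q$ lifts to the simply connected group $\mathrm{SL}_2(\mathbb C)$, so it is null-homotopic. Since $e$ is defined on all of $Q$, the loop $dD\colon\partial Q\to\mathrm{GL}_3^+(\mathbb R)$ is null-homotopic too. Hence $\partial_1D,\partial_2D$ extend to independent fields on $Q$. Extend $D$ over $Q$ as a smooth map and apply Lemma 4 to get an immersion $f$. Extend $\partial_3D$ to a field $v_3$ with $\det(\partial_1f,\partial_2f,v_3)>0$, which is a convex condition. The lift extends because $Q$ is simply connected and $\partial Q$ is connected. ∎

## 4. Proof of Theorem 1

### 4.1 Surjectivity

Let $(\sigma,\theta,L)\in\mathcal R$. By (1) and (2), the maps $C_jF_{\theta_j,L_j}$ define a $\sigma$-equivariant spin immersion over a neighbourhood of $\bigcup N_j$. Lemma 5 extends it over a neighbourhood of a spine. The resulting holed cone metric has invariant $[\sigma,\theta,L]$.

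### 4.2 Injectivity

Suppose $\Phi[g]=\Phi[g']$. After isotopies, both metrics are standard near $\Sigma$ in the fixed coordinates. Choose spin immersions $F,F'$ for them with the same spin holonomy $\sigma$.

*First we make $F=F'$ near $\Sigma$.* Near $\Sigma_j$ we have $F=C_jF_{\theta_j,L_j}$ and $F'=C_j'F_{\theta_j,L_j}$. Both matrices satisfy (1), so $C_j=C_j'\delta(c)$ for some $c\in\mathbb C$. Since $\theta_j>0$ and $\operatorname{Re}L_j>0$, we can write $c=i\theta_ja+L_jb$ with $a,b$ real.

Pull $g'$ back by the flow of a vector field that is supported in $N_j$ and equals $a\partial_s+b\partial_t$ near $\Sigma_j$. The spin holonomy remains $\sigma$. At time $u$ the developing map near $\Sigma_j$ is $C'_j\delta(uc)E_{\theta_j,L_j}$, so by continuity the spin immersion there is $C_j'\delta(uc)F_{\theta_j,L_j}$. At $u=1$ this equals $F$. Doing this for each $j$, we obtain $F=F'$ near a small closed tubular neighbourhood $N$ of $\Sigma$.

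*Next we build a metric equivalent to both.* Choose a graph $K$ in $X\setminus\operatorname{int}N$, meeting $\partial N$ only in endpoints, such that the exterior of a regular neighbourhood of $N\cup K$ is a handlebody. The 0- and 1-handles of a handle decomposition of $X$ relative to $N$ provide one. Isotope $K$ off the holes of $g$. Let $K'$ be an isotopic copy that misses the holes of $g'$. By general position we may assume $K\cap K'=\emptyset$.

Using $F$ near $N\cup K$ and $F'$ near $N\cup K'$ defines a $\sigma$-equivariant spin immersion over a neighbourhood of $N\cup K\cup K'$. Apply Lemma 5 to a thin regular neighbourhood of this set. We get a holed cone metric $g''$ that equals $g$ near $N\cup K$ and equals $g'$ near $N\cup K'$. By Lemma 3, $[g]=[g'']=[g']$.

### 4.3 Continuity of $\Phi^{-1}$

Fix $y_0\in\mathcal R$. Let $D_0$ be the developing map built for it in Section 4.1, with holes $B$. For $y=(\sigma,\theta,L)$ near $y_0$, extend the chosen matrices $C_j$ to continuous solutions $C_j(y)$ of (1).

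Cover $M\setminus\operatorname{int}B$ by the sets $U_j=\operatorname{int}N_j\setminus\Sigma_j$ for $j\le n$, and by finitely many simply connected relatively open sets $U_j$, $j>n$, whose closures miss $\Sigma$. Define a $\sigma$-equivariant map $D_y^j$ to $\mathbb H^3$ over each $U_j$. For $j\le n$ it is $C_j(y)E_{\theta_j,L_j}$. For $j>n$ it is $D_0$ on one chosen sheet, extended by equivariance.

Take a subordinate partition of unity $\chi_j$. In the hyperboloid model, form $\sum_j\chi_jD_y^j$ and rescale it to lie on the hyperboloid. The resulting map $D_y$ is $\sigma$-equivariant and depends continuously on $y$ in the $C^\infty$ topology. It equals $D_0$ when $y=y_0$, and it is a standard tube map on a fixed neighbourhood of $\Sigma$. The rest of $M\setminus\operatorname{int}B$ is compact, so $D_y$ is an immersion for $y$ near $y_0$.

We obtain a continuous family of holed cone metrics $g_y$ with parameters $\theta,L$. The spin holonomy of $D_y$ agrees with $\sigma$ up to signs. On a finite generating set both are close to the spin holonomy of $D_0$, so they are equal. Thus $\Phi^{-1}[y]=[g_y]$ near $y_0$. Since $\mathcal Y$ has the quotient topology, $\Phi^{-1}$ is continuous.

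### 4.4 Continuity of $\Phi$

Let $g_m\to g$ be metrics with the same holes. Normalised to agree at one point, their spin immersions converge on compact sets, so their spin holonomies converge. The parameters $\theta_j,L_j$ need an argument, because convergence is not assumed to be uniform near $\Sigma$.

Let $V$ be a small closed $g$-tube around $\Sigma_j$. Take developing maps $D_m\to D$ on the universal cover of $V\setminus\Sigma_j$. The axes of the holonomies of $\lambda_j$ converge, so we may normalise them all to be the vertical axis $\ell=\{w=0\}$, translated upwards.

The function $\operatorname{dist}(D_m(\cdot),\ell)$ descends to $V\setminus\Sigma_j$. Near $\Sigma_j$ it is the $g_m$-distance to $\Sigma_j$, and we extend it by zero on $\Sigma_j$. Off its zero set it has unit $g_m$-gradient. For large $m$ this gradient points out of $V$ along $\partial V$. Flowing down the gradient therefore retracts $V$ onto the zero set, so the zero set is connected. It contains $\Sigma_j$ as an open and closed subset, and hence equals $\Sigma_j$.

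So $D_m^*(dw/w)$ defines a closed form on all of $V\setminus\Sigma_j$. Its periods $i\theta_j(g_m)$ and $L_j(g_m)$ can be computed on $\partial V$, where they converge to those of $g$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

By Theorem 1 we may replace $\operatorname{hol}$ by the forgetful map $q\colon\mathcal Y\to\mathcal X$.

**Part 1.** Two points of $\mathcal R$ over the same $(\rho,\theta)\in\mathcal S$ differ by a character $\varepsilon\colon\Gamma\to\pm1$ and a change of $L$. The element $\rho(\lambda_j)$ determines $e^{L_j}$, and it determines $C_j$ up to a diagonal factor. So $L$ changes by some $2\pi ik$, and (1) gives $(\varepsilon,k)\in A$. Hence the fibres of $\mathcal R\to\mathcal S$, and those of $q$, are the $A$-orbits.

Fix a finite presentation of $\Gamma$ and words for the $\mu_j$ and $\lambda_j$. Near any point of $\mathcal S$, choose continuously the $L_j$, the $C_j$, and matrices lifting the images of the generators. Each relation, and each equation in (1), then holds up to a sign. These finitely many signs are constant on a smaller neighbourhood $U$. They remain constant if we change signs of generators, or add multiples of $2\pi i$ to the $L_j$, in the same way throughout $U$.

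It follows that every point of $\mathcal R$ over $U$ lies on a continuous section defined on all of $U$. So $\mathcal R\to\mathcal S$ is an open map with open and closed image. The same holds for $q$, since passing to conjugacy classes is an open map. Therefore $q$ induces a homeomorphism from $\mathcal Y/A$ onto its image.

The space $\mathcal Y$ is Hausdorff, because $\theta$, $L$ and the traces separate its points. An element of $A$ translates $L$ by $2\pi ik$, and only finitely many elements have a given $k$. So the action is properly discontinuous. In particular each $y\in\mathcal Y$ has a finite stabiliser $A_y$ and an open neighbourhood $V$ with
$$aV\cap V=\emptyset\quad\text{for all }a\notin A_y.\tag{3}$$

**Part 2.** Let $y=[\sigma,\theta,L]$ lie over $[\rho,\theta]$. For $C\in Z(\rho)$ we have $C\sigma C^{-1}=\varepsilon_C\sigma$ for a character $\varepsilon_C$. By the first paragraph of Part 1, $(\varepsilon_C,0)\in A$, and this element fixes $y$. Every element of $A_y$ arises in this way, by the definition of $\mathcal Y$. The homomorphism $C\mapsto\varepsilon_C$ is injective by Schur's lemma. Hence $A_y\cong Z(\rho)$. A nontrivial element of $Z(\rho)$ therefore has order two, and $\rho$ preserves its axis.

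**Part 3.** Since $A$ is abelian, $A_y$ depends only on $q(y)$. By (3), $A_{y'}\subset A_y$ whenever $q(y')$ lies in the open set $q(V)$.

Suppose $|Z(\rho)|$ is constant on $\mathcal C$. Then the stabiliser is locally constant on $\mathcal C$, so it is a fixed subgroup $A_0$. By (3) and Part 1, $q^{-1}(\mathcal C)\to\mathcal C$ is the quotient by a free, properly discontinuous action of $A/A_0$. It is therefore a regular covering.

Conversely, suppose $q^{-1}(\mathcal C)\to\mathcal C$ is a covering. It is then locally injective, so each element of the finite group $A_y$ fixes all points of $q^{-1}(\mathcal C)$ near $y$. Thus the stabiliser is locally constant on $\mathcal C$, and $|Z(\rho)|$ is constant. ∎

## 6. Sharpness

**Example 6 (branching occurs).** Let $X=(S^1\times S^2)\,\#\,(S^1\times S^2)$, with $\Sigma=S^1\times\{\mathrm{pt}\}$ in the first summand. Then $\mu=1$, and $\Gamma$ is free on $\lambda$ and one more element $\beta$. Take $L=1$ and $\theta=2\pi$, an angle explicitly allowed in [Y]. For $z\in\mathbb C$ put
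$$\sigma_z(\lambda)=\delta(1),\qquad\sigma_z(\beta)=\begin{pmatrix}z&1\\-1&0\end{pmatrix}.$$
Each $\sigma_z$ is irreducible, since $\sigma_z(\beta)$ preserves neither eigenline of $\delta(1)$. Also $-\delta(2\pi i)=I$, so (1) holds. We get a continuous family $y_z\in\mathcal Y\cong\mathcal H$. Its members are distinct, because $\operatorname{tr}\sigma_z(\beta)=z$.

Conjugation by $\operatorname{diag}(i,-i)$ fixes $\delta(1)$ and sends $\sigma_z(\beta)$ to $-\sigma_{-z}(\beta)$. Hence $\operatorname{hol}(y_z)=\operatorname{hol}(y_{-z})$ for all $z$. These points all lie over one path component, and over that component $\operatorname{hol}$ is not locally injective at $y_0$. This contradicts [Y, Theorem 3.14] as printed.

The twist invariant of [Y] compares developing maps normalised to have equal holonomy. That normalisation is ambiguous by $Z(\rho)$, which accounts for the discrepancy.

**Example 7 (open manifolds).** For open $X$, the definition in [Y] requires cone metrics to be complete. The statement then fails even along paths with trivial centralisers.

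Take the connected sum of the manifold in Example 6 with $S^1\times\mathbb R^2$. This adds a free generator $\alpha$. Extend $\sigma_1$ by $\alpha\mapsto\pm\delta(u)$ for $0\le u\le1$. This gives a path in $\mathcal X$.

The point $u=1$ is realised. Give the new summand the metric of $\mathbb H^3/\langle\delta(1)\rangle$, and choose the sign to match its spin holonomy. Then extend over the remaining compact part as in Lemma 5 and Section 4.1.

The point $u=0$ is not realised. Otherwise a neighbourhood $T^2\times[0,\infty)$ of the end would have trivial holonomy, so it would immerse isometrically in $\mathbb H^3$. Choose an open ball containing the image of its boundary. By completeness, the immersion has unbounded image and is a covering over the complement of this ball. That complement is simply connected. So the end would have a neighbourhood diffeomorphic to $S^2\times[0,\infty)$, which is impossible.
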